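# Flow-Induced Demixing and Critical Current of Superfluid Atomic Fermions in the Kagome Flat Band

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study superflow in the flat band of the attractive kagome Hubbard model at weak coupling, $U\ll t$. Without a mean-field approximation, we determine the lowest energy of all many-body states that carry a nearly saturated pair condensate of momentum $Q$. This energy changes from convex to concave in the density at $Q_0=\sqrt{4U/3t}$, for every partial filling of the flat band. Faster flow is unstable to demixing, although its phase stiffness is positive. The resulting critical current scales as $U^{3/2}t^{-1/2}\ln(t/U)$, parametrically below the estimate from the stiffness. We also obtain the flow-induced charge modulation in closed form within mean-field theory, and find that it changes sign when the flat band is half filled.

---

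A flat band offers a route to strong pairing at weak attraction. Its gap is linear in the interaction, and its superfluid stiffness comes from the quantum metric of the Bloch states [1]. For an isolated band with uniform pairing, the projected Hubbard model has exact BCS ground states and an emergent SU(2) symmetry [2,3]. The mean-field stiffness of such models was found to be exact by bootstrap bounds [4] and by later proofs (see Ref. [5]). This symmetry also puts the system on the verge of phase separation [2,6]. When the flat band touches a dispersive band, projection fails, and mean-field theory predicts a logarithmically enhanced stiffness [7,8]. These results concern the state at rest or its response to an infinitesimal flow.

Optical kagome lattices [9] provide a flat band with such a touching, and recent Monte Carlo work finds a superfluid with a large compressibility in it [10]. Finite flow was studied by Yamamoto, Sato, Nikuni, and Tsuchiya [11], who solved the Hartree-Fock-Gor'kov (HFG) equations numerically. They discovered that flow modulates the density on the three sublattices. They also reported an enhanced critical momentum in the flat band, located where the stiffness $d^2F/dQ^2$ turns negative.

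In this Letter, we solve the weak-coupling limit of this problem analytically. We prove matching upper and lower bounds on the energy of a flowing condensate in the full three-band many-body model. The bounds reveal an instability that the stiffness criterion misses, because it originates in the compressibility. Table I collects the thresholds. We then derive the amplitude and angular dependence of the charge modulation.

**Table I.** Critical momenta for $U/t\to0$, with $Q_0^2=4U/3t$ and $\nu=3(2-n)/2$.

| Instability | $Q^2/Q_0^2$ | Obtained from |
|---|---|---|
| Demixing | $1$ | Many-body energy, Eq. (3) |
| Phonon emission, $Q_{\rm L}$ | $\nu(1-\nu)/[1-3\nu(1-\nu)]$ | Hydrodynamics of that energy |
| Pair breaking, $Q_{\rm pb}$ (only $\nu>1/2$) | $2\nu(1-\nu)/(2\nu-1)$ | HFG spectrum |

We consider the Hubbard model with nearest-neighbor hopping $-t<0$ and attraction $U>0$, on $M$ unit cells at zero temperature. We set $\hbar$ and the Bravais lattice constant to one. The flat band is partly occupied for fillings $4/3<n<2$, where it is convenient to use holes. Up to a constant and a term proportional to the particle number,

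$$
\hat H=\sum_{\mathbf k\sigma}c^\dagger_{\mathbf k\sigma}T(\mathbf k)c_{\mathbf k\sigma}-U\sum_i n_{i\uparrow}n_{i\downarrow}. \tag{1}
$$

Here $T_{\alpha\alpha}=2t$, and $T_{\alpha\beta}=2t\cos(\mathbf k\cdot\mathbf a_\gamma/2)$ for distinct sublattices $\alpha,\beta,\gamma$. The vectors are $\mathbf a_C=(1,0)$ and $\mathbf a_{A,B}=(-1,\mp\sqrt3)/2$. The flat band lies at the bottom of the spectrum, at zero energy. There are $2\nu$ holes per cell, with $0<\nu<1$.

A flowing state is not a ground state, so it must be specified by its condensate. We use the pair amplitude per cell,

$$
\Phi_{\mathbf Q}=\frac1M\Big|\sum_i e^{-i\mathbf Q\cdot\mathbf r_i}\langle c_{i\downarrow}c_{i\uparrow}\rangle\Big| ,
$$

which cannot exceed $\sqrt{\nu(1-\nu)}$ within the flat band. Let $E_\delta(\nu,\mathbf Q)$ be the lowest energy per cell among **all** states with mean filling $\nu$ and $\Phi_{\mathbf Q}\ge\sqrt{\nu(1-\nu)}-\delta$, in the limit $M\to\infty$. This is a many-body version of the function $F(Q)$ of Ref. [11]. It allows arbitrary correlations, interband mixing and spatial structure.

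Our main result is the following. Write $u=U/t$ and $L=\ln(1/u)$. Fix $\lambda>0$ and a compact interval of $\nu$ in $(0,1)$. For small $u$, uniformly in $Q\le\lambda\sqrt u$ and $L^{-1/2}\le\delta\le1$,

$$
\begin{gathered}
E_\delta(\nu,\mathbf Q)=-\frac{U\nu}{3}-J\,\nu(1-\nu)\,(Q_0^2-Q^2)+O(\delta^{1/2}UuL),\\
J=\frac{UL}{16\sqrt3\,\pi},\qquad Q_0^2=\frac{4U}{3t}.
\end{gathered}\tag{2}
$$

The proof is in Secs. A–C of the Supplementary Material. The second term is of order $UuL$, so Eq. (2) is asymptotically exact if $\delta\to0$ as $u\to0$, however slowly. We take this limit below. The coefficient $J$ shows that the mean-field logarithm of Refs. [7,8] survives fluctuations at these flow momenta.

To test stability, we divide the system into two equal macroscopic domains with the same $\mathbf Q$ and fillings $\nu\pm s$. For fixed $s$, Eq. (2) gives

$$
E_\delta(\nu,\mathbf Q)-\tfrac12\sum_\pm E_\delta(\nu\pm s,\mathbf Q)=Js^2(Q^2-Q_0^2)+o(UuL). \tag{3}
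$$

For any fixed $Q/Q_0>1$, every state in our class therefore has a higher energy than a demixed state with the same phase winding. This holds for arbitrarily small fixed $s$. For $Q/Q_0<1$, the division costs energy. Since $\lambda$ is arbitrary, the stiffness $2J\nu(1-\nu)$ stays positive up to any fixed multiple of $Q_0$. The stiffness criterion thus overestimates the critical momentum by a factor that diverges at weak coupling.

The dynamics follows from superfluid hydrodynamics [12], $\partial_t\nu=-\nabla\cdot\nabla_{\mathbf Q}E$ and $\partial_t\mathbf Q=-\nabla\partial_\nu E$. Linearizing with the leading terms of Eq. (2), we obtain

$$
\omega(\mathbf q)=2J\Big[(1-2\nu)\,\mathbf Q\cdot\mathbf q\pm q\sqrt{\nu(1-\nu)(Q_0^2-Q^2)}\Big]. \tag{4}
$$

Above $Q_0$, long density waves grow exponentially for every direction of $\mathbf q$. The upper branch first acquires negative frequencies at the Landau momentum $Q_{\rm L}\le Q_0$ of Table I, with equality at $n=5/3$. The atom current density is $j=(4/\sqrt3)\,\partial E/\partial Q$. The sound velocity at rest and the current at $Q_0$ are

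$$
c_s=\frac{\sqrt{\nu(1-\nu)}}{12\pi}\frac{U^{3/2}}{t^{1/2}}\ln\frac tU,\qquad
j_c=\frac{\nu(1-\nu)}{3\sqrt3\,\pi}\frac{U^{3/2}}{t^{1/2}}\ln\frac tU. \tag{5}
$$

If dissipation activates the Landau instability, $j_c$ is reduced by the factor $Q_{\rm L}/Q_0$. Pair breaking never comes first, since $Q_{\rm pb}>Q_{\rm L}$ (Sec. E). In a dispersive band the critical momentum is set by an exponentially small gap. The enhancement by the flat band found in Ref. [11] therefore survives, but at weak coupling its size and limiting mechanism are different.

The origin of Eq. (2) can be seen in pseudospin language. The flat band alone is an isotropic pseudospin ferromagnet [2], and flow winds it into a spiral. The spiral can lower its energy by tilting toward the poles, which are the empty and filled bands. This tendency is opposed only by virtual pair transfer to the dispersive band, which supplies an easy-plane anisotropy. The band touching enhances the stiffness and the anisotropy by the same logarithm, which cancels in $Q_0$. Equation (4) accordingly has the form known for spin superflow in easy-plane ferromagnets [13]. What is new here is that the fermion model has this energy, with the coefficients in Eq. (2).

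We now turn to the charge modulation. Its energy is below the accuracy of Eq. (2), so we calculate it in HFG theory, as in Ref. [11]. Let $\theta$ and $\theta_\alpha$ be the directions of $\mathbf Q$ and $\mathbf a_\alpha$. For $Q\le\lambda\sqrt u$, the HFG equations have a solution close to the uniform one. Every such solution with real order parameters has atom densities and gaps (Sec. D)

$$
\begin{aligned}
n_\alpha-n&=\frac{Q^2L}{16\sqrt3\,\pi}\,\nu(1-\nu)(5-3n)\cos2(\theta-\theta_\alpha)+O(u),\\
\frac{\Delta_\alpha-\bar\Delta}{\bar\Delta}&=-\frac{3Q^2L}{16\sqrt3\,\pi}\,\nu(1-\nu)\cos2(\theta-\theta_\alpha)+O(u).
\end{aligned}\tag{6}
$$

Flow along $x$ gives the stripe pattern $n_A=n_B\ne n_C$ of Ref. [11]. The leading density contrast reverses at $n=5/3$, while the relative gap modulation is largest there. Because stable flow requires $Q\le Q_0$, both are at most of order $(U/t)\ln(t/U)$.

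In a moving optical lattice, the signatures would be growing density waves above $Q_0$, including waves transverse to the flow, and a reversal of the stripes with filling. The scope of these predictions is as follows. Equations (2) and (3) are proved for states with a nearly saturated condensate; we do not prove that the ground state is of this kind. Equation (2) controls finite differences, and Eqs. (4) and (5) use the standard hydrodynamics of its limiting form. Further instabilities at short wavelengths are not excluded, but they could only lower the critical current. Finally, the expansion is logarithmic and makes no quantitative claim at the value $U=3t$ used in Ref. [11].

In summary, we have determined the energy of a flowing condensate in the kagome flat band to leading order at weak coupling, beyond mean-field theory. The flow becomes unstable to demixing at $Q_0=\sqrt{4U/3t}$ while its stiffness is still positive. This limits the current to order $U^{3/2}t^{-1/2}\ln(t/U)$. The accompanying HFG charge modulation has the closed form (6) and changes sign at half filling of the flat band.

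---

## Supplementary Material for "Flow-Induced Demixing and Critical Current of Superfluid Atomic Fermions in the Kagome Flat Band"

### A. Bloch states near the band touching

We set $U=1$, so that $t=1/u$. The symbol $\int$ denotes the Brillouin-zone average, $(\sqrt3/8\pi^2)\int d^2k$. Terms that vanish as $M\to\infty$ are dropped. Constants in $O(\cdot)$ and $\lesssim$ depend only on $\lambda$ and the interval of $\nu$. Let $k_*=C_0\sqrt u$, with $C_0\ge2\lambda$ a large constant. The disk $k<k_*$ contributes $O(u)$ to the average of any bounded function.

Since $\sum_\alpha\mathbf a_\alpha=0$, the normalized null vector of $T(\mathbf k)$ is $v_\alpha\propto\sin(\mathbf k\cdot\mathbf a_\alpha/2)$. Threefold symmetry gives $\int v_\alpha^2=1/3$. The other eigenvalues are

$$
\varepsilon_{1,2}=t\Big[3\mp\big(3+2\textstyle\sum_\alpha\cos\mathbf k\cdot\mathbf a_\alpha\big)^{1/2}\Big].
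$$

They satisfy $\varepsilon_1=tk^2/4+O(tk^4)$, $\varepsilon_1\gtrsim tk^2$ and $\varepsilon_2\ge3t$. Let $w$ be the eigenvector of $\varepsilon_1$ and $\varphi$ the direction of $\mathbf k$. Up to $O(k^2)$,

$$
v_\alpha=\sqrt{2/3}\,\cos(\varphi-\theta_\alpha),\qquad w_\alpha=\sqrt{2/3}\,\sin(\varphi-\theta_\alpha).
$$

We substitute $c_{i\sigma}\to e^{i\mathbf Q\cdot\mathbf r_i/2}c_{i\sigma}$. The Nambu components $c_\uparrow$ and $c^\dagger_\downarrow$ then involve $T_\pm=T(\mathbf k\pm\mathbf Q/2)$. We choose the signs of their null vectors so that $v_+\cdot v_-\ge0$, and write $v_\pm=\bar v\pm z$. Then

$$
\bar v\cdot z=0,\qquad \int\bar v_\alpha z_\alpha=0,\qquad \int(\bar v_\alpha^2+z_\alpha^2)=\tfrac13,\qquad |z|\lesssim\min(1,Q/k).
$$

For $k>k_*$ and near the zone center, $z=wQ\sin(\varphi-\theta)/2k+O(Qk+Q^2/k^2)$. Integration gives

$$
Z_\alpha\equiv\int z_\alpha^2=\frac{JQ^2}{4}\Big[1+\tfrac12\cos2(\theta-\theta_\alpha)\Big]+O(u), \tag{S1}
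$$

$$
G\equiv\int_{k>k_*}\frac1{2\varepsilon_1}=\frac{\sqrt3\,uL}{4\pi}+O(u). \tag{S2}
$$

Define $\chi\in(0,\pi)$ by $\cos\chi=1-2\nu$, and set $\Delta_0=\sin\chi/6$ and $\zeta_\alpha=Z_\alpha\sin^2\chi$. Up to $O(u)$,

$$
\tfrac13\sum_\alpha\zeta_\alpha=J\nu(1-\nu)Q^2,\qquad \Delta_0^2G=J\nu(1-\nu)Q_0^2. \tag{S3}
$$

Equation (2) therefore follows if we show that

$$
E_\delta+\frac\nu3=\tfrac13\sum_\alpha\zeta_\alpha-\Delta_0^2G+O(\delta^{1/2}uL). \tag{S4}
$$

### B. Upper bound on the energy

Let $f_{1\mathbf k}$ and $f_{2\mathbf k}$ be the flat-band modes of $c_\uparrow$ and $c_\downarrow^\dagger$. Introduce the quasiparticles

$$
h^\dagger_{\mathbf k}=\sqrt\nu\,f_{1\mathbf k}+\sqrt{1-\nu}\,f_{2\mathbf k},\qquad p_{\mathbf k}=\sqrt{1-\nu}\,f_{1\mathbf k}-\sqrt\nu\,f_{2\mathbf k}.
$$

As a trial state we take their vacuum, times a BCS state of the band $\varepsilon_1$. The latter has pair amplitude $g=\Delta_0/2\varepsilon_1$ for $k_*<k<1$ and is empty elsewhere.

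The dispersive modes have occupation $g^2+O(g^4)$. They carry kinetic energy $\Delta_0^2G+O(u)$ and $O(u)$ holes per cell, which we compensate by an $O(u)$ change of the flat-band filling. The density per spin on each site is $\nu/3+O(u)$. The on-site pair amplitude is

$$
\Phi_\alpha=\Delta_0(1-6Z_\alpha)+\Phi^d_\alpha+O(u),
$$

where $\Phi_\alpha^d=O(uL)$ and $\sum_\alpha\Phi_\alpha^d=\Delta_0G+O(u)$. Thus $\Phi_{\mathbf Q}=\sqrt{\nu(1-\nu)}-O(uL)$, and the state is admissible. By Wick's theorem its interaction energy is

$$
-\sum_\alpha(\Phi_\alpha^2+n_{\alpha\uparrow}n_{\alpha\downarrow})=-\frac\nu3+\tfrac13\sum_\alpha\zeta_\alpha-2\Delta_0^2G+O(u).
$$

Adding the kinetic energy gives the upper bound in Eq. (S4), with error $O(u)$.

### C. Lower bound on the energy

Let $\Psi$ be any admissible state, with energy $E$ per cell. We may assume $E+\nu/3\lesssim uL$, since otherwise there is nothing to prove. A global phase rotation makes its pair amplitude positive. For site operators $O_i$ we write

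$$
\langle O\rangle=M^{-1}\sum_i\langle\Psi|O_i|\Psi\rangle,\qquad \|O\|^2=\langle O^\dagger O\rangle .
$$

We repeatedly use the fact that a linear combination $a$ of annihilation operators has operator norm $\{a,a^\dagger\}^{1/2}$.

*1. Separation of the bands.* Split $c_{i\sigma}=f_{i\sigma}+d_{i\sigma}$ into flat and dispersive parts, so that $\{f_{i\sigma},f^\dagger_{i\sigma}\}=1/3$. Omitting the site index, write $c_\downarrow c_\uparrow=B+\Lambda+D$, where

$$
B=f_\downarrow f_\uparrow,\qquad \Lambda=f_\downarrow d_\uparrow+d_\downarrow f_\uparrow,\qquad D=d_\downarrow d_\uparrow .
$$

With $X=f_\downarrow^\dagger f_\uparrow$, the anticommutation relations give

$$
\begin{aligned}
B^\dagger B&=\tfrac16\textstyle\sum_\sigma f_\sigma^\dagger f_\sigma-\tfrac12(X^\dagger X+XX^\dagger),\\
\Lambda^\dagger B&=\tfrac13\textstyle\sum_\sigma d^\dagger_\sigma f_\sigma-d_\uparrow^\dagger f_\downarrow X-d_\downarrow^\dagger f_\uparrow X^\dagger .
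\end{aligned}
$$

The term $d^\dagger_\sigma f_\sigma$ sums to zero over sites because the bands are orthogonal.

Let $K$ be the kinetic energy and $N_d$ the number of dispersive holes, both per cell. Set $V=(\|X\|^2+\|X^\dagger\|^2)/2$. Since $\|\Lambda+D\|^2\lesssim N_d$,

$$
E+\frac\nu3\ge K+V-2|\langle D^\dagger B\rangle|-O\big(N_d+\sqrt{N_dV}\big). \tag{S5}
$$

There are $O(xu)$ dispersive modes per cell below any energy $x$. Hence $N_d\lesssim xu+K/x$, and optimizing over $x$ gives $N_d\lesssim\sqrt{uK}$.

*2. Preliminary bounds.* Divide the zone into the disk $k<k_*$, labeled $m=0$, and $O(L)$ shells $k_m/2\le k<k_m=2^mk_*$. Correspondingly,

$$
D=\sum_mD^m,\qquad D^m=d^m_\downarrow d^{\le m}_\uparrow+d^{<m}_\downarrow d^m_\uparrow .
$$

The operator norms of $d^{\le m}$ and $d^{<m}$ are $O(k_m)$. For $m\ge1$, shell $m$ holds $O(uK_m/k_m^2)$ holes, where $K_m$ is its kinetic energy. Therefore $\|D^m\|^2\lesssim uK_m$, while $\|D^0\|\lesssim u$.

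The operator $D^m$ contains only momenta $q\le2k_m$. Let $O^{(m)}$ be the part of $O$ with these momenta. For bounded $O$, the Cauchy-Schwarz inequality gives

$$
|\langle D^\dagger O\rangle|\lesssim u+\Big(uK\sum_m\|O^{(m)}\|^2\Big)^{1/2}. \tag{S6}
$$

In particular, $|\langle D^\dagger B\rangle|\lesssim u+\sqrt{uLK}$. Inserting this in Eq. (S5) yields

$$
K\lesssim uL,\qquad V\lesssim uL,\qquad N_d\lesssim uL^{1/2}. \tag{S7}
$$

The last term of Eq. (S5) is thus $O(uL^{3/4})$, which is within the error of Eq. (S4).

*3. Number of quasiparticles.* Let $n_{\mathbf k}=\langle p_{\mathbf k}^\dagger p_{\mathbf k}+h_{\mathbf k}^\dagger h_{\mathbf k}\rangle$. The definitions of $p$ and $h$ imply

$$
\int n_{\mathbf k}=1+(2\nu-N_d-1)\cos\chi-2\sin\chi\,\mathrm{Re}\!\int\langle f_{2\mathbf k}^\dagger f_{1\mathbf k}\rangle .
$$

Since $v_+\cdot v_-=1-2|z|^2$, the last integral equals $\Phi_{\mathbf Q}+O(uL+N_d^{1/2})$. The constraint on $\Phi_{\mathbf Q}$ then gives

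$$
\int n_{\mathbf k}\le3\delta . \tag{S8}
$$

*4. Energy gained from the dispersive bands.* Expand $B-\Delta_0$ in $p$ and $h$ and normal order it. The constant term is $O(uL)$. Terms with an annihilator on the right have squared norm $O(\delta)$, by Eq. (S8).

The remaining term creates a pair $p^\dagger h^\dagger$. Its Fourier components have the form $C^\dagger_{\mathbf q}$, with

$$
C_{\mathbf q}=M^{-1/2}\sum_{\mathbf k}\gamma_{\mathbf k}\,h_{\mathbf k}p_{\mathbf k+\mathbf q},\qquad|\gamma_{\mathbf k}|\le1 .
$$

Thus $C_{\mathbf q}C^\dagger_{\mathbf q}\le C^\dagger_{\mathbf q}C_{\mathbf q}+1$. Summing over $q\le2k_m$ gives $\|(B-\Delta_0)^{(m)}\|^2\lesssim\delta+k_m^2$. Equations (S6) and (S7) now yield

$$
|\langle D^\dagger(B-\Delta_0)\rangle|\lesssim\delta^{1/2}uL .
$$

It remains to bound $\langle D\rangle$. For two normalized modes with occupations $n_\uparrow$ and $n_\downarrow$, the pair amplitude is at most $\min(n_\uparrow,n_\downarrow)^{1/2}$. Let $K_{\mathbf k}$ be the kinetic energy of the modes labeled by $\mathbf k$. For $k>k_*$, their contribution to $|\langle D\rangle|$ is at most

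$$
K_{\mathbf k}^{1/2}\Big\{\big[2\min_\pm\varepsilon_1(\mathbf k\pm\mathbf Q/2)\big]^{-1/2}+O(\sqrt u)\Big\}.
$$

Here the $O(\sqrt u)$ term covers all pairs that involve the band $\varepsilon_2$. The square of the braces integrates to $G+O(u)$, so $|\langle D\rangle|\le\sqrt{K[G+O(u)]}+O(u)$. Completing the square in $\sqrt K$, we obtain

$$
K-2|\langle D^\dagger B\rangle|\ge-\Delta_0^2G-O(\delta^{1/2}uL). \tag{S9}
$$

*5. Quasiparticles near the band touching.* Equation (S8) still allows the quasiparticles to gather where $z$ is large. We now exclude this. Rotating the Nambu components gives

$$
\begin{aligned}
\sqrt\nu\,f_\uparrow+\sqrt{1-\nu}\,f^\dagger_\downarrow&=H^\dagger+\tilde P,\\
\sqrt{1-\nu}\,f_\uparrow-\sqrt\nu\,f_\downarrow^\dagger&=P+\tilde H^\dagger .
\end{aligned}
$$

The site operators $H^\dagger,\tilde H^\dagger,P,\tilde P$ have the respective Fourier components

$$
(\bar v-z\cos\chi)\,h^\dagger_{\mathbf k},\quad z\sin\chi\;h^\dagger_{\mathbf k},\quad(\bar v+z\cos\chi)\,p_{\mathbf k},\quad z\sin\chi\;p_{\mathbf k}.
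$$

On a site of sublattice $\alpha$, Sec. A gives

$$
\begin{gathered}
\{H,H^\dagger\}=\{P,P^\dagger\}=\kappa_\alpha\equiv\tfrac13-\zeta_\alpha,\\
\{\tilde H,\tilde H^\dagger\}=\{\tilde P,\tilde P^\dagger\}=\zeta_\alpha,\qquad \{H,\tilde H^\dagger\},\ \{P,\tilde P^\dagger\}=O(uL).
\end{gathered}
$$

The rotation leaves $X$ invariant:

$$
X=(H^\dagger+\tilde P)(P+\tilde H^\dagger). \tag{S10}
$$

The operators with a tilde have operator norm $O(\sqrt{uL})$. By Eq. (S7), $X_0=H^\dagger P$ therefore obeys $\|X_0\|^2,\|X_0^\dagger\|^2\lesssim uL$.

Fix $\mathbf k$ and put $y=\bar v+z\cos\chi$, so that $1/2\le|y|^2\le1$. Define $\phi_i=M^{-1/2}e^{-i\mathbf k\cdot\mathbf r_i}y_\alpha/(\kappa_\alpha|y|^2)$ and $N_i=H_i^\dagger H_i$. Inserting $\kappa_\alpha=H_iH_i^\dagger+N_i$ gives

$$
p_{\mathbf k}=\sum_i\phi_iH_iX_{0,i}+Y,\qquad Y=\sum_i\phi_iN_iP_i .
$$

By Parseval's identity, the squared norm of the first term acting on $\Psi$ has zone average $O(\|X_0\|^2)=O(uL)$.

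For the second term we use $Y^\dagger Y\le\{Y^\dagger,Y\}$. This type of inequality, known as the T2 condition, also underlies the numerical bounds of Ref. [4]. Let $\Gamma_{ij}=\{H_i,H_j^\dagger\}$ and $\Gamma'_{ij}=\{P_i,P^\dagger_j\}$. Then

$$
\begin{aligned}
\{Y^\dagger,Y\}=\sum_{ij}\phi_i^*\phi_j\big[&\Gamma_{ij}(H_iP_i)^\dagger H_jP_j+\Gamma_{ji}(H_i^\dagger P_i)^\dagger H_j^\dagger P_j\\
&+\Gamma'_{ji}N_jN_i-|\Gamma_{ij}|^2P_i^\dagger P_j\big].
\end{aligned}
$$

The last term is nonpositive by the Schur product theorem. The matrices $\Gamma$ and $\Gamma'$ lie between 0 and 1, and $|\phi_i|^2\lesssim1/M$. The other three terms therefore have expectation $O(\|P\|^2+\|H\|^2)=O(\delta)$.

The same argument applies to $h_{\mathbf k}$, with $H\leftrightarrow P$ and $X_0\leftrightarrow X_0^\dagger$. Hence $n_{\mathbf k}\lesssim\delta+r_{\mathbf k}$, with $r_{\mathbf k}\ge0$ and $\int r_{\mathbf k}\lesssim uL$.

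For $k<\sqrt{uL}$ we use $n_{\mathbf k}\le2$. Outside this disk we use $|z|^2\lesssim1/L$ on the term $r_{\mathbf k}$. The result is

$$
\|\tilde P\|^2+\|\tilde H\|^2\le\int|z|^2n_{\mathbf k}\lesssim u\ln L+\delta uL\lesssim\delta uL . \tag{S11}
$$

*6. Energy cost of the flow.* Write Eq. (S10) as

$$
X=X_0+W+(\tilde PP-\tilde H^\dagger\tilde P),\qquad W=H^\dagger\tilde H^\dagger .
$$

By Eqs. (S8) and (S11), the term in parentheses has norm $O(\sqrt{\delta uL})$. Next,

$$
W^\dagger W=\kappa_\alpha(\zeta_\alpha-\tilde H^\dagger\tilde H)-(H\tilde H^\dagger)^\dagger H\tilde H^\dagger ,
$$

and $\|H\tilde H^\dagger\|\lesssim uL+\sqrt{uL}\,\|H\|$. It follows that $\|W\|^2\ge\frac13\sum_\alpha\zeta_\alpha-O(\delta uL)$.

The cross term is

$$
X_0^\dagger W=\kappa_\alpha P^\dagger\tilde H^\dagger-\{H,\tilde H^\dagger\}P^\dagger H^\dagger-\tilde H^\dagger H^\dagger X_0^\dagger .
$$

The expectation of the second term is $O(uL\|P\|)$, and that of the third is $O(\|\tilde H\|\,\|X_0^\dagger\|)$. Both are $O(\delta^{1/2}uL)$. In the first term, replacing $\kappa_\alpha$ by $1/3$ costs $O(uL\|P\|)$. The orthogonality $\bar v\cdot z=0$ and Eq. (S11) then give

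$$
|\langle P^\dagger\tilde H^\dagger\rangle|=\Big|\sin\chi\cos\chi\int|z|^2\langle p^\dagger_{\mathbf k}h^\dagger_{\mathbf k}\rangle\Big|\le\Big(\int|z|^2\int|z|^2n_{\mathbf k}\Big)^{1/2}\lesssim\delta^{1/2}uL .
$$

Since $\|X_0+W\|\lesssim\sqrt{uL}$, these estimates imply

$$
\|X\|^2\ge\tfrac13\sum_\alpha\zeta_\alpha-O(\delta^{1/2}uL).
$$

The adjoint $X^\dagger=(P^\dagger+\tilde H)(H+\tilde P^\dagger)$ has the same form with $H\leftrightarrow P$. It obeys the same bound, and so does $V$. Together with Eqs. (S5) and (S9), this proves the lower bound in Eq. (S4), and hence Eq. (2).

### D. Charge and order-parameter modulations

The HFG matrix is $\mathrm{diag}(T_+,-T_-)-\mu_\alpha\tau_z-\Delta_\alpha\tau_x$. Let $n^h_\alpha=2-n_\alpha$ be the hole density. We collect the fields and the averages in the $xz$ pseudospin plane,

$$
\mathbf b_\alpha=(\Delta_\alpha,\mu_\alpha),\qquad \mathbf m_\alpha=(\Phi_\alpha,\ n^h_\alpha/2-1/6).
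$$

After the chemical potential is eliminated, the gap and number equations read

$$
\mathbf b_\alpha-\bar{\mathbf b}=\mathbf m_\alpha-\bar{\mathbf m},\qquad \bar b_x=\bar m_x,\qquad \bar m_z=-\tfrac16\cos\chi , \tag{S12}
$$

where bars denote sublattice averages. Define $\hat{\mathbf r}=(\sin\chi,-\cos\chi)$ and $\hat{\mathbf s}=(\cos\chi,\sin\chi)$. We write $\mathbf b_\alpha=\hat{\mathbf r}/6+\boldsymbol\eta_\alpha$, with $\eta=\max_\alpha|\boldsymbol\eta_\alpha|$ below a small constant.

For $k>k_*$, the dispersive bands are far from the flat $2\times2$ block, which is itself gapped. The negative-energy projector can therefore be expanded in $1/\varepsilon_1\lesssim u/k^2$. The second-order remainder integrates to $O(u)$.

In the first-order term, setting $Q=0$ and $\eta=0$ changes the integrand by $O[(u/k^2)(Q/k+\eta)]$. This integrates to $O(u+uL\eta)$. What remains is $O(uL)$ and is the same on all sublattices, by threefold symmetry.

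At zeroth order, let $\rho_\alpha=\bar v_\alpha^2+z_\alpha^2$. The flat block sees the field $\mathbf b_{\mathbf k}=\sum_\beta(\rho_\beta\mathbf b_\beta-2z_\beta^2\Delta_\beta\hat{\mathbf x})$, with direction $\hat{\mathbf b}_{\mathbf k}$. It contributes

$$
\int\big[\tfrac12\rho_\alpha\hat{\mathbf b}_{\mathbf k}-z_\alpha^2\,\hat b_{\mathbf k,x}\,\hat{\mathbf x}\big]
$$

to $\mathbf m_\alpha$. We expand this in $\eta$ and $|z|^2$, using $\int|z|^4=O(u)$. The terms of order $|z|^2$ are

$$
-\zeta_\alpha\hat{\mathbf r}-\hat{\mathbf s}\,\sin\chi\cos\chi\int(\rho_\alpha|z|^2+z_\alpha^2).
$$

Near the touching, $z$ is parallel to $w$ and $v_\alpha^2+w_\alpha^2=2/3$. The last integral is therefore independent of $\alpha$ up to $O(u)$. Altogether,

$$
\mathbf m_\alpha=\Big(\frac16-\zeta_\alpha\Big)\hat{\mathbf r}+\hat{\mathbf s}\sum_\beta R_{\alpha\beta}\,\hat{\mathbf s}\cdot\boldsymbol\eta_\beta+\mathbf m_0+O(u+uL\eta+\eta^2). \tag{S13}
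$$

Here $\mathbf m_0=O(uL)$ is independent of $\alpha$ and of the $\boldsymbol\eta_\beta$, and $R_{\alpha\beta}=3\int v_\alpha^2v_\beta^2$. The matrix $R$ is symmetric and stochastic with positive entries, so $1-R$ is invertible on vectors with zero sum.

The linear part of Eq. (S12) is then invertible. On nonuniform components it acts as $1$ along $\hat{\mathbf r}$ and as $1-R$ along $\hat{\mathbf s}$. On uniform components it gives $\sin\chi\;\hat{\mathbf r}\cdot\bar{\boldsymbol\eta}$ and $\sin\chi\;\hat{\mathbf s}\cdot\bar{\boldsymbol\eta}$.

The averages $\mathbf m_\alpha$ are continuous in the fields even if the gap closes, because the determinant of the HFG matrix is analytic in $\mathbf k$ and not identically zero. Brouwer's fixed-point theorem thus gives a solution with $\eta=O(uL)$. By Eq. (S13), every solution with small $\eta$ obeys this bound. The nonuniform part of Eq. (S12) now gives

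$$
\mathbf m_\alpha-\bar{\mathbf m}=-(\zeta_\alpha-\bar\zeta)\,\hat{\mathbf r}+O(u).
$$

Inserting Eq. (S1) and $2\nu-1=5-3n$, we obtain Eq. (6).

### E. Closing of the quasiparticle gap

Zero modes can occur only for $k<k_*$. As $u\to0$ in this region, the band $\varepsilon_2$ decouples, and the fields tend to $\Delta_0$ and $\bar\mu=(2\nu-1)/6$. On the remaining two-dimensional space, $T_\pm\to\mathbf g_\pm\mathbf g_\pm^{\mathsf T}$, where $\mathbf g_\pm$ is $(\mathbf k\pm\mathbf Q/2)/(2\sqrt u)$ rotated by $90^\circ$. A zero mode requires the vanishing of

$$
\det\big[(T_+-\bar\mu)(T_--\bar\mu)+\Delta_0^2\big]=\frac1{36^2}+\frac{(\mathbf g_+\cdot\mathbf g_-)^2-\bar\mu(g_+^2+g_-^2)}{36}+\bar\mu^2|\mathbf g_+\times\mathbf g_-|^2 .
$$

Only the last term depends on the direction of $\mathbf k$. The minimum is therefore at $\mathbf k\parallel\mathbf Q$, where the determinant equals

$$
\frac1{36}\Big[\Big(\frac{k^2-Q^2/4}{4u}-\bar\mu\Big)^2+\Delta_0^2-\frac{\bar\mu Q^2}{4u}\Big].
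$$

This is positive for $\nu\le1/2$. For $\nu>1/2$ it first vanishes at $Q_{\rm pb}^2=4u\Delta_0^2/\bar\mu$, the value in Table I. The inequality $Q_{\rm pb}>Q_{\rm L}$ reduces to $6\nu^2-8\nu+3>0$, which always holds. The gap closes before $Q_0$ only for $\nu>1/\sqrt2$. Equation (2) remains valid in that range, since its proof does not assume a gap.

---

[1] S. Peotta and P. Törmä, Nat. Commun. **6**, 8944 (2015).

[2] M. Tovmasyan, S. Peotta, P. Törmä, and S. D. Huber, Phys. Rev. B **94**, 245149 (2016).

[3] J. Herzog-Arbeitman, A. Chew, K.-E. Huhtinen, P. Törmä, and B. A. Bernevig, arXiv:2209.00007.

[4] Q. Gao, Z. Han, and E. Khalaf, arXiv:2506.18969.

[5] Z.-W. Wang, S. L. Braunstein, and Y. Wang, arXiv:2610.24877, and references therein.

[6] J. S. Hofmann, E. Berg, and D. Chowdhury, Phys. Rev. B **102**, 201112(R) (2020).

[7] M. Iskin, Phys. Rev. A **99**, 053608 (2019).

[8] G. Jiang, P. Törmä, and Y. Barlas, arXiv:2407.14919.

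[9] G.-B. Jo *et al.*, Phys. Rev. Lett. **108**, 045305 (2012).

[10] X. Li and Y. Wang, arXiv:2610.34342.

[11] D. Yamamoto, C. Sato, T. Nikuni, and S. Tsuchiya, arXiv:1212.2299.

[12] M. Machholm, C. J. Pethick, and H. Smith, Phys. Rev. A **67**, 053613 (2003); L. P. Pitaevskii, S. Stringari, and G. Orso, Phys. Rev. A **71**, 053602 (2005).

[13] E. B. Sonin, arXiv:0807.2524 and arXiv:1810.07020; E. Iacocca and M. A. Hoefer, arXiv:1909.05756.
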